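\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\EE{\mathsf E}
\def\RR{\mathbb R}
\def\Zh{\mathbb{Z}_h}
\def\one{\mathbf 1}

\begin{document}
\title[Convergence rates for scale functions]{Convergence rates of Markov chain
approximations to scale functions: a real-variable proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c, Vidmar and Jacka approximated the scale functions of a spectrally
negative L\'evy process by those of upwards skip-free Markov chains, and found
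the sharp rates of convergence by Fourier analysis. We give a short proof of
their theorem on the real line. The error is dominated by a convolution of three
nonnegative sequences, and the log-concavity of scale functions supplies the
regularity needed to estimate it. The argument yields a rate for every L\'evy
triplet. It also shows that the rate for jumps of infinite variation remains
sharp when there is no Gaussian component.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Exit problems for a spectrally negative L\'evy process $X$ are solved by its
scale functions $W^{(q)}$ and $Z^{(q)}$, $q\geq 0$
\cite[Chapter~VII]{bertoin} \cite[Chapter~8]{kyprianou}. These functions are
seldom explicit. Mijatovi\'c, Vidmar and Jacka \cite{MVJ} proposed to replace $X$
by a compound Poisson process $X^h$ on $\Zh:=h\mathbb Z$ whose only upward jump is
$h$. The scale functions $W^{(q)}_h$ and $Z^{(q)}_h$ of $X^h$ can be computed by a
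finite recursion, and the main theorem of \cite{MVJ} determines how fast they
converge as $h\downarrow0$.

The purpose of this paper is to give a simpler proof of that theorem. We show
that the error in $W^{(q)}$ on the grid is at most
\[
u*v*R,
\]
where $u$ and $v$ are the sequences of increments of $W^{(q)}$ and $W^{(q)}_h$,
and $R$ measures the difference between two explicit kernels. Away from the
origin all three sequences are $O(h)$. When the convolution is evaluated away
from the origin, every summand has at least one factor of this kind. The rate is
then read off from the sum of the terms of $R$.

\subsection{Overview of main results}
Fix $q\geq0$ for the whole paper, and write $W,Z,W_h,Z_h$ for the $q$-scale
functions. Let $\sigma^2$ be the Gaussian coefficient of $X$, let $\lambda$ be its
L\'evy measure, and put $\kappa(0):=\int_{[-1,0)}|y|\,\lambda(dy)$. Set
$\delta^0:=0$ if the paths of $X$ have finite variation, and $\delta^0:=1$ if they
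do not. For $K,G\subset(0,\infty)$, the errors studied in \cite{MVJ} are
\[
\Delta_W^K(h):=\sup_{x\in\Zh\cap K}|W_h(x-\delta^0h)-W(x)|,\qquad
\Delta_Z^G(h):=\sup_{x\in\Zh\cap G}|Z_h(x)-Z(x)|.
\]
For $\kappa(0)=\infty$, that paper works under the following condition.

\begin{assumption}\label{ass}
For some $\epsilon\in(1,2)$:
\begin{enumerate}[(1)]
\item $\limsup_{\delta\downarrow0}\delta^\epsilon\lambda(-1,-\delta)<\infty$;
\item $\liminf_{\delta\downarrow0}\delta^{\epsilon-2}
\int_{[-\delta,0)}y^2\lambda(dy)>0$.
\end{enumerate}
\end{assumption}

The result to be proved is \cite[Theorem~1.1]{MVJ}. We state its sharpness
assertion in a more specific form.

\begin{theorem}\label{thm:main}
Suppose $K,G\subset(0,\infty)$ are bounded, with $\inf K>0$ in case $\sigma^2=0$.
As $h\downarrow0$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|}\hline
$\lambda(\RR)=0$ & $\Delta_W^K(h)=O(h^2)$, \ $\Delta_Z^G(h)=O(h)$\\\hline
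$\lambda(\RR)>0$, \ $\kappa(0)<\infty$ &
$\Delta_W^K(h)+\Delta_Z^G(h)=O(h)$\\\hline
$\kappa(0)=\infty$, \ Assumption~\ref{ass} &
$\Delta_W^K(h)+\Delta_Z^G(h)=O(h^{2-\epsilon})$\\\hline
\end{tabular}
\end{center}
These rates are sharp. Let $K=G=[a,b]$ with $0<a<b<1$. Then each row (the third,
for every $\epsilon$) contains a process for which $\Delta_W^K(h)$, divided by its
stated order, has a positive lower limit. If $q>0$, the same holds for
$\Delta_Z^G(h)$.
\end{theorem}

For $q=0$ one has $Z=Z_h=1$. All the upper bounds in the table, except the
quadratic one, come from a single estimate. Put
\[
\eta=\eta(h):=h+\int_{[-1,0)}|y|\,(|y|\wedge h)\,\lambda(dy),
\]
which tends to $0$ with $h$ by dominated convergence.

\begin{theorem}\label{thm:general}
For every spectrally negative L\'evy process, and for $K,G$ as in the first
sentence of Theorem~\ref{thm:main}, we have
$\Delta_W^K(h)+\Delta_Z^G(h)=O(\eta(h))$.
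\end{theorem}

\begin{remark}
(1) The proofs take from the literature only the basic properties of scale
functions listed in Subsection~\ref{sub:scale}. No result of \cite{MVJ} is used.

\noindent (2) Part (2) of Assumption~\ref{ass} turns out to be unnecessary.
Moreover, when $\sigma^2=0$ and $\kappa(0)=\infty$, no rate is obtained in
\cite{MVJ} without that assumption, whereas Theorem~\ref{thm:general} always gives
one. For instance, $\lambda(-1,-\delta)=O(1/\delta)$ leads to $O(h\log(1/h))$.

\noindent (3) In \cite{MVJ} the third row is shown to be sharp for an atomic
L\'evy measure, with $\sigma^2>0$ and along $h=3^{-n}$. We use the stable L\'evy
measure, which works for every $\sigma^2\geq0$ and without passing to a
subsequence.
\end{remark}

\subsection{Overview of the literature}
The chains $X^h$ come from \cite{MVJdens}, and their fluctuation theory from
\cite{vidmar}. For other ways of computing scale functions see
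\cite{KKR,egami,irie}. The only earlier proof of Theorem~\ref{thm:main} known to
us is that of \cite{MVJ}, which compares two inversion integrals. It needs lower
bounds for the Laplace exponents along a vertical line, uniformly in $h$, and
upper bounds for their differences and derivatives there. The cases $\sigma^2>0$,
finite variation, and infinite variation with $\sigma^2=0$ are then analysed
separately, the second through oscillatory integrals that do not converge
absolutely. None of these steps is needed here.

Our ingredients have precedents. The Volterra equation for $W$, whose kernel is
an integrated tail of $\lambda$, is well known; it underlies the smoothness
results and series expansions of \cite{CKS,BOS}. That $W_h$ solves a
discretisation of it is noted in \cite[Subsection~2.2]{MVJ}, where the observation
is attributed to a referee. In \cite[Subsection~5.1]{MVJ} this route is set aside,
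because it seems to require smoothness of $W$ and of the kernel. Expressing an
error as the convolution of a residual with a nonnegative ``complementary'' kernel
is a standard technique in the numerical analysis of fractional equations
\cite{LLZ,LMZ}. Log-concavity of $W$ is classical, being visible in the excursion
formula of \cite[Chapter~VII]{bertoin}, recalled in \cite[Section~1]{CKS}. So is
the splitting of a convolution according to which argument is large, used for
example in \cite[Section~4]{CKS}. Finally, the examples for the first two rows are
those of \cite{MVJ}, as is the idea of recognising the leading error in the third
row from its Laplace transform. What we add is the observation that, once the
Volterra equation is averaged over one cell of the grid, log-concavity can take
the place of smoothness.

\subsection{Organisation of the remainder of the paper}
Section~\ref{sec:setting} defines the approximation and records the facts we cite.
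Section~\ref{sec:identity} derives the convolution identity for the error. Both
theorems are proved in Section~\ref{sec:rates}, and Section~\ref{sec:remarks}
comments on their scope.

\section{Setting and general notation}\label{sec:setting}
As usual, the term spectrally negative excludes processes with monotone paths. It
is convenient to reflect the L\'evy measure: $\Pi(B):=\lambda(-B)$ for
$B\subset(0,\infty)$. Following \cite{MVJ}, we take the cut-off level $V$ to be $0$
for finite $\Pi$ and $1$ for infinite $\Pi$. For $\beta>0$, the Laplace exponent
$\psi(\beta):=\log\EE[e^{\beta X_1}]$ is
\begin{equation}\label{eq:psi}
\psi(\beta)=\tfrac12\sigma^2\beta^2+\mu\beta
+\int\big(e^{-\beta y}-1+\beta y\one_{(0,V]}(y)\big)\Pi(dy).
\end{equation}

\subsection{The approximation}
Round $y>0$ to the grid by setting $[y]:=jh$ for $y\in(jh-h/2,jh+h/2]$,
$j\in\mathbb N_0$. Thus $|[y]-y|\leq h/2$ and $[y]\leq2y$. Let
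\[
c_h:=\int_{(0,V\wedge(h/2)]}y^2\,\Pi(dy),\qquad
d_h:=\mu+\int_{(0,V]}[y]\,\Pi(dy);
\]
these are $c_0^h$ and $\mu-\mu^h$ in the notation of \cite{MVJ}. Since
$h\leq2(y\wedge h)$ for $y>h/2$,
\begin{equation}\label{eq:small}
c_h+h\int_{(h/2,1]}y\,\Pi(dy)\leq2\eta,\qquad\text{and so}\qquad h|d_h|=O(\eta).
\end{equation}
Put $\theta:=1/2$ if $\sigma^2>0$ and $\theta:=1$ if $\sigma^2=0$; these choices
give schemes 1 and 2 of \cite{MVJ}. The chain $X^h$ is defined by its Laplace
exponent
\begin{equation}\label{eq:psih}
\begin{split}
\psi^h(\beta):={}&d_h\,\frac{\theta(e^{\beta h}-1)+(1-\theta)(1-e^{-\beta h})}{h}
+(\sigma^2+c_h)\frac{e^{\beta h}+e^{-\beta h}-2}{2h^2}\\
&+\int\big(e^{-\beta[y]}-1\big)\Pi(dy).
\end{split}
\end{equation}
For small $h$, all jump rates in \eqref{eq:psih} are nonnegative and the rate of
the jump $+h$ is positive. If $\sigma^2>0$, this is because $hd_h\to0$. If
$\sigma^2=0$, Fatou's lemma gives $\liminf d_h\geq\mu+\int_{(0,V]}y\,\Pi(dy)$,
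which is positive because $X$ is not monotone.

\subsection{Scale functions}\label{sub:scale}
The facts in this subsection are \cite[Theorem~8.1]{kyprianou} for $X$, and
\cite[Section~4, especially Theorem~4.6]{vidmar} for $X^h$.

The functions $W$ and $W_h$ vanish on $(-\infty,0)$. On $[0,\infty)$, the function
$W$ is nonnegative, continuous and strictly increasing, while $W_h$ is positive,
nondecreasing and constant on each cell $[nh,nh+h)$. They are determined by
\begin{equation}\label{eq:LT}
\int_{[0,\infty)}e^{-\beta x}dW(x)=\frac{\beta}{\psi(\beta)-q},\qquad
\int_{[0,\infty)}e^{-\beta x}dW_h(x)=\frac{e^{\beta h}-1}{h(\psi^h(\beta)-q)},
\end{equation}
each formula being valid for all $\beta>0$ at which its denominator is positive.
For $x\geq0$,
\[
Z(x):=1+q\int_0^xW(y)\,dy,\qquad
Z_h(x):=1+q\int_0^{h\lfloor x/h\rfloor}W_h(y)\,dy.
\]
Lastly, with $\tau:=\inf\{t:X_t>h\}$, the two-sided exit formula reads
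\begin{equation}\label{eq:exit}
\EE\Big[e^{-q\tau};\ \tau<\infty,\ \inf_{t\leq\tau}X_t\geq-x\Big]
=\frac{W(x)}{W(x+h)},\qquad x\geq0.
\end{equation}
It also holds for $X^h$ and $W_h$, with $\tau$ the first hitting time of $h$.

\subsection{General notation}
Sequences are indexed by $n\in\mathbb N_0$, and
$(f*\tilde f)_n:=\sum_{i=0}^nf_i\tilde f_{n-i}$. The increments and the error are
\begin{gather*}
u_n:=W(nh)-W(nh-h),\qquad v_n:=W_h(nh)-W_h(nh-h),\\
D_n:=W(nh)-W_h(nh-h).
\end{gather*}
Fix $\gamma>0$ with $\psi(\gamma)>q$, and let $\|f\|:=\sum_ne^{-\gamma nh}|f_n|$.
Then
\begin{equation}\label{eq:norm}
\|f*\tilde f\|\leq\|f\|\,\|\tilde f\|
\qquad\text{and}\qquad
\sum_{nh\leq b}|f_n|\leq e^{\gamma b}\|f\|.
\end{equation}
All estimates are asserted for sufficiently small $h$. The constant $C$ may change
from line to line. Like the constants in $O(\cdot)$, it may depend on the triplet,
on $q$ and $\gamma$, and on any numbers $a,b,\beta$ that have been fixed, but never
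on $h$ or $n$.

\section{A convolution identity for the error}\label{sec:identity}
For $x>0$ define
\begin{equation}\label{eq:k}
k(x):=\mu-qx+\int_{(0,V]}(y-x)^+\,\Pi(dy)-\int_{(V,\infty)}(y\wedge x)\,\Pi(dy).
\end{equation}
This function is nonincreasing, and it is integrable at $0$ because
$\int_0^\infty(y-x)^+dx=y^2/2$. Let $k_h$ be given by the same formula, with $[y]$
in place of $y$ in both integrands. The two kernels to be compared are
\begin{gather*}
\bar k(x):=\frac{\sigma^2}{2h}\one_{[0,h)}(x)+\frac1h\int_{(x-h)^+}^xk(t)\,dt
\qquad(x\geq0),\\
g_0:=\frac{\sigma^2+c_h}{2h}+\theta d_h,\qquad g_n:=k_h(nh)\quad(n\geq1).
\end{gather*}

\begin{lemma}\label{lem:volterra}
For every $n\geq0$,
\begin{equation}\label{eq:volterra}
\int_{[0,nh]}\bar k(nh-s)\,dW(s)=\one_{\{n\geq1\}}
\qquad\text{and}\qquad (g*v)_n=1.
\end{equation}
\end{lemma}

\begin{proof}
Take $\beta$ large and put $z:=e^{-\beta h}$. We have $(y-x)^+=y-y\wedge x$ and
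\[
\int_0^\infty e^{-\beta x}(y\wedge x)\,dx=\frac{1-e^{-\beta y}}{\beta^2},\qquad
\sum_nz^n([y]\wedge nh)=\frac{hz(1-e^{-\beta[y]})}{(1-z)^2}.
\]
The first line of \eqref{eq:psih} equals $g_0(1-z)^2/(hz)+d_h(1-z)/h$. Tonelli's
theorem therefore gives
\[
\frac{\sigma^2}2+\int_0^\infty e^{-\beta x}k(x)\,dx=\frac{\psi(\beta)-q}{\beta^2},
\qquad
\sum_nz^ng_n=\frac{hz(\psi^h(\beta)-q)}{(1-z)^2}.
\]
By \eqref{eq:LT}, the generating function of $g*v$ is $1/(1-z)$. This is the
second claim.

Let $F(x):=\sigma^2/2+\int_0^xk$ for $x\geq0$, and $F(x):=0$ for $x<0$. By
\eqref{eq:LT} again, the right-continuous function $F*dW$ has Laplace transform
$\beta^{-2}$. Hence
\begin{equation}\label{eq:F}
\int_{[0,\infty)}F(x-s)\,dW(s)=x^+,\qquad x\in\RR.
\end{equation}
The first claim follows, since $\bar k(x)=(F(x)-F(x-h))/h$.
\end{proof}

Denote the difference of the kernels, and its size on the $n$-th cell, by
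\[
\rho(x):=g_{\lfloor x/h\rfloor}-\bar k(x),\qquad
R_n:=\sup_{x\in[nh,nh+h)}|\rho(x)|.
\]
The terms $\sigma^2/(2h)$ cancel in $\rho$.

\begin{proposition}[Error identity]\label{prop:identity}
Let $r_n:=\int_{[0,nh]}\rho(nh-s)\,dW(s)$. Then $D=v*r$. In particular,
\begin{equation}\label{eq:triple}
|D_n|\leq(u*v*R)_n=\sum_{i+j+l=n}u_iv_jR_l.
\end{equation}
\end{proposition}

\begin{proof}
The interval $(ih-h,ih]$ has $dW$-measure $u_i$, and
$\lfloor(nh-s)/h\rfloor=n-i$ for $s$ in it. Thus $|r_n|\leq(u*R)_n$ and, by
\eqref{eq:volterra},
\[
(g*u)_n=\one_{\{n\geq1\}}+r_n.
\]
Convolve both sides with $v$. As $v*g\equiv1$, the left side becomes
$\sum_{i\leq n}u_i=W(nh)$. The right side becomes $W_h(nh-h)+(v*r)_n$.
\end{proof}

\section{Rates of convergence}\label{sec:rates}
Subsections~\ref{sub:kernels}--\ref{sub:increments} bound the three factors in
\eqref{eq:triple}, and Subsection~\ref{sub:general} deduces
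Theorem~\ref{thm:general}. Each of the remaining subsections treats one row of the
table, so that Propositions~\ref{prop:row1}--\ref{prop:row3} together prove
Theorem~\ref{thm:main}.

\subsection{Estimating the difference of the kernels}\label{sub:kernels}

\begin{lemma}\label{lem:R}
We have $R_n\leq Ch+2h\,\Pi(nh-h,1]$ for $n\geq2$, and $\|R\|\leq C\eta/h$.
\end{lemma}

\begin{proof}
Let $n\geq2$ and $x\in[nh,nh+h)$. Then $\rho(x)$ is the mean of $k_h(nh)-k(t)$ over
$t\in[x-h,x]$, and $|t-nh|\leq h$ for such $t$. Replacing $(y,t)$ by $([y],nh)$
changes each of $(y-t)^+$ and $y\wedge t$ by at most $2h$. If $y\leq nh-h$, the
former is zero both before and after the replacement. As $\Pi(V,\infty)<\infty$,
the first bound follows. Summing it gives
\[
\sum_{n\geq2}e^{-\gamma nh}R_n\leq C+2\int_{(h,1]}y\,\Pi(dy)\leq C\eta/h.
\]
On the first two cells the triangle inequality suffices:
\[
h(R_0\vee R_1)\leq c_h+h|d_h|+h|g_1|+\int_0^{2h}|k(t)|\,dt\leq C\eta.
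\]
Here we used \eqref{eq:small}, together with
$|g_1|\leq C+2\int_{(h/2,1]}y\,\Pi(dy)$ and
$\int_0^{2h}(y-t)^+dt\leq2y(y\wedge h)$.
\end{proof}

\subsection{Estimating the difference of the Laplace exponents}
The upper bounds need only the convergence $\psi^h(\gamma)\to\psi(\gamma)$. We
record the leading term because it will give sharpness.

\begin{lemma}\label{lem:psi}
For fixed $\beta>0$, we have $\psi^h(\beta)-\psi(\beta)=\frac12\beta^2m_h+O(h)$,
where
\[
m_h:=(2\theta-1)hd_h+\int_{(h/2,V]}\big([y]^2-y^2\big)\Pi(dy)=O(\eta).
\]
\end{lemma}

\begin{proof}
Put $\varphi(y):=e^{-\beta y}-1+\beta y$. Expand the first line of \eqref{eq:psih}
by Taylor's formula, recalling that $c_h$ and $hd_h$ are bounded. Rounding the
jumps larger than $V$ costs $O(h)$. Hence
\[
\psi^h(\beta)-\psi(\beta)=\frac{\beta^2}2\big((2\theta-1)hd_h+c_h\big)
+\int_{(0,V]}\big(\varphi([y])-\varphi(y)\big)\Pi(dy)+O(h).
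\]
The derivative of $\varphi(y)-\beta^2y^2/2$ is at most $\beta^3y^2/2$ in modulus.
So the last integrand differs from $\frac12\beta^2([y]^2-y^2)$ by at most
$\beta^3hy^2$. After this substitution, the range $y\leq h/2$ cancels $c_h$.
Finally, $m_h=O(\eta)$ by \eqref{eq:small}, since $|[y]^2-y^2|\leq3hy/2$.
\end{proof}

\begin{corollary}\label{cor:norms}
We have $\|u\|+\|v\|\leq C$ and $h\|D\|\leq C\eta$.
\end{corollary}

\begin{proof}
The norms $\|u\|$ and $\|v\|$ are at most the two transforms in \eqref{eq:LT} at
$\beta=\gamma$. By Lemma~\ref{lem:psi}, the second of these converges to the first.
Now apply \eqref{eq:triple}, \eqref{eq:norm} and Lemma~\ref{lem:R}.
\end{proof}

\subsection{Increments of the scale functions}\label{sub:increments}

\begin{lemma}\label{lem:incr}
Let $0<a<b$.
\begin{enumerate}[(i)]
\item $u_n+v_n\leq Ch$ whenever $a\leq nh\leq b$.
\item If $\sigma^2>0$, then $u_n\leq Ch$ whenever $0\leq nh\leq b$.
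\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f_i:=W(ih)$ for all $i\geq-1$, or $f_i:=W_h(ih)$ for all $i\geq-1$. The
event in \eqref{eq:exit} grows with $x$, so $f_{i-1}/f_i$ is nondecreasing in
$i\geq1$; that is, $f$ is log-concave. Consequently
\[
(f_n-f_{n-1})f_i\leq(f_i-f_{i-1})f_n,\qquad 0\leq i\leq n,
\]
the case $i=0$ being trivial. Summation over $i$ yields
\[
(f_n-f_{n-1})\sum_{i=0}^nf_i\leq f_n^2.
\]
The right side is at most $C$, by Corollary~\ref{cor:norms} and \eqref{eq:norm}.
Also $f_i\geq W(ih)-|D_i|$ for both choices of $f$, so the same corollary gives
\[
h\sum_{i=0}^nf_i\geq\int_0^aW(x)\,dx-C\eta.
\]
For small $h$ this is bounded away from zero, and (i) follows.

(ii) Since $k$ is nonincreasing,
$\bar k\geq\frac{\sigma^2}{2h}\one_{[0,h)}-|k(b)|$ on $[0,b]$. So
\eqref{eq:volterra} implies $\frac{\sigma^2}{2h}u_n\leq1+|k(b)|W(b)$.
\end{proof}

\subsection{The general bound}\label{sub:general}

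\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $b$ with $K\cup G\subset(0,b]$. By Corollary~\ref{cor:norms},
Lemma~\ref{lem:R} and \eqref{eq:norm},
\begin{equation}\label{eq:sums}
\sum_{ih\leq b}u_i\leq C,\qquad\sum_{jh\leq b}v_j\leq C,\qquad
\sum_{lh\leq b}R_l\leq C\eta/h.
\end{equation}
If $\sigma^2>0$, then $\delta^0=1$, and \eqref{eq:triple}, \eqref{eq:sums} and
Lemma~\ref{lem:incr}(ii) give $|D_n|\leq C\eta$ for all $nh\leq b$.

If $\sigma^2=0$, choose $a>0$ with $K\subset[a,b]$, and let $nh\in[a,b]$. In each
summand of \eqref{eq:triple}, one of $ih$, $jh$, $lh$ lies in $[a/3,b]$. The
corresponding factor is at most $Ch$, by Lemma~\ref{lem:incr}(i) or
Lemma~\ref{lem:R}. Summing the other two factors over their indices gives at most
$C\eta/h$, by \eqref{eq:sums} and $\eta\geq h$. So again $|D_n|\leq C\eta$. When
$\delta^0=0$, the error to be bounded is $W(nh)-W_h(nh)=D_n-v_n$, and $v_n\leq Ch$.
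Thus $\Delta_W^K(h)=O(\eta)$ in all cases.

The definitions of $Z$ and $Z_h$ give
\begin{equation}\label{eq:Z}
Z(nh)-Z_h(nh)=qh\sum_{i=0}^nD_i
-q\Big(h\sum_{i=0}^nW(ih)-\int_0^{nh}W(x)\,dx\Big).
\end{equation}
As $W$ is nondecreasing, the expression in parentheses lies in $[0,hW(nh)]$. Hence
$\Delta_Z^G(h)=O(\eta)$ by Corollary~\ref{cor:norms}.
\end{proof}

\subsection{Brownian motion with drift}
In the examples we shall use the following form of \eqref{eq:LT}:
\begin{equation}\label{eq:gf}
h\sum_ne^{-\beta nh}W_h(nh-h)=\frac1{\psi^h(\beta)-q},\qquad\beta\geq\gamma.
\end{equation}

\begin{proposition}[$\lambda(\RR)=0$]\label{prop:row1}
The rates in the first row of Theorem~\ref{thm:main} hold and are sharp.
\end{proposition}

\begin{proof}
Here $\sigma^2>0$ and $\eta=h$, so $\Delta_Z^G(h)=O(h)$. Since $\psi-q$ is a
quadratic polynomial, $W$ is smooth on $[0,\infty)$ and $W(0)=0$. Thus
$r_n=\int_0^{nh}\rho(x)W'(nh-x)\,dx$. From $k(x)=\mu-qx$ we find
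\[
\rho(x)=\begin{cases}
\mu(1/2-x/h)+qx^2/(2h),&x\in[0,h),\\
q(x-lh-h/2),&x\in[lh,lh+h),\ l\geq1.
\end{cases}
\]
The integral of $\rho$ is $qh^2/6$ over the first cell and $0$ over every other
cell, and $\int_0^b|\rho|\leq Ch$. Replacing $W'(nh-x)$ on each cell by its value at
the left endpoint therefore shows that $|r_n|\leq Ch^2$ for $nh\leq b$. By
\eqref{eq:sums}, $|D_n|=|(v*r)_n|\leq Ch^2$ in the same range, as required.

We turn to sharpness. Let $x=nh\in[a,b]$. By \eqref{eq:Z} and the trapezoidal rule,
\[
Z(x)-Z_h(x)=-\tfrac12qhW(x)+O(h^2),
\]
which settles the claim for $Z$. For $W$ we invert \eqref{eq:gf} by partial
fractions. If $q=0$, take $\sigma^2=2$ and $\mu=1$. Then
\[
W(x)=1-e^{-x},\qquad W_h(x-h)=1-\Big(\frac{2-h}{2+h}\Big)^{x/h},
\]
so $D_n=-xe^{-x}h^2/12+O(h^4)$. If $q>0$, take $\sigma^2=2$ and $\mu=0$, and define
$\alpha\in(0,\sqrt q)$ by $2\sinh(\alpha h/2)=h\sqrt q$. Then
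\[
W(x)=\frac{\sinh(x\sqrt q)}{\sqrt q},\qquad
W_h(x-h)=\frac{\sinh(\alpha x)}{\sqrt{q+q^2h^2/4}}\leq\frac{W(x)}{\sqrt{1+qh^2/4}},
\]
so $D_n\geq qW(x)h^2/8-Ch^4$.
\end{proof}

\subsection{Jumps of finite variation}

\begin{proposition}[$\lambda(\RR)>0$, $\kappa(0)<\infty$]\label{prop:row2}
The rate in the second row of Theorem~\ref{thm:main} holds and is sharp.
\end{proposition}

\begin{proof}
The rate follows from Theorem~\ref{thm:general}, since $\eta\leq(1+\kappa(0))h$.

For sharpness take $\sigma^2=0$, $\mu=1$ and $\Pi=\delta_1$, and put $p:=1+q$. As
$b<1$, we have $k(x)=1-px$ on $(0,b]$ and, for small $h$, $g_n=1-pnh$ whenever
$0\leq nh\leq b$. Equation \eqref{eq:F}, differentiated, and the identity
$g*v\equiv1$ now read
\[
W(x)=1+p\int_0^xW\quad\text{on }[0,b],\qquad
W_h(x)=1+p\int_0^xW_h\quad\text{on }\Zh\cap[0,b].
\]
Hence, for $x\in\Zh\cap[a,b]$,
\[
W(x)-W_h(x)=e^{px}-(1+ph)^{x/h}=\tfrac12p^2xe^{px}h+O(h^2),
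\]
and $Z(x)-Z_h(x)=\frac qp(W(x)-W_h(x))$.
\end{proof}

\subsection{Jumps of infinite variation}

\begin{proposition}[$\kappa(0)=\infty$]\label{prop:row3}
Let $\epsilon\in(1,2)$.
\begin{enumerate}[(i)]
\item Under part (1) of Assumption~\ref{ass} alone, the rate in the third row of
Theorem~\ref{thm:main} holds.
\item Let $\Pi(dy)=y^{-1-\epsilon}dy$, with arbitrary $\sigma^2\geq0$ and
$\mu\in\RR$, and let $0<a<b$. Then
$\liminf_{h\downarrow0}h^{\epsilon-2}\Delta_W^{[a,b]}(h)>0$. If $q>0$, the same
holds for $\Delta_Z^{[a,b]}(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $y(y\wedge h)\leq2\int_0^y(t\wedge h)\,dt$ and
$\Pi(t,1]\leq Ct^{-\epsilon}$. Therefore
$\eta\leq h+C\int_0^\infty(t\wedge h)t^{-\epsilon}dt\leq Ch^{2-\epsilon}$, and
Theorem~\ref{thm:general} applies.

(ii) This L\'evy measure satisfies both parts of Assumption~\ref{ass}. Substituting
$y=ht$ in the definition of $m_h$ shows that $h^{\epsilon-2}m_h$ converges to
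\[
m:=\sum_{j\geq1}\int_{j-1/2}^{j+1/2}
\big(j^2-t^2+(2\theta-1)j\big)\,t^{-1-\epsilon}\,dt,
\]
the integrand being $O(t^{-\epsilon})$. For all $t>0$ we have
$(j^2-t^2)(t^{1-\epsilon}-j^{1-\epsilon})\geq0$. As $2\theta\geq1$, the $j$-th term
is thus at least
\[
j^{1-\epsilon}\int_{j-1/2}^{j+1/2}(j^2t^{-2}-1)\,dt=\frac{j^{1-\epsilon}}{4j^2-1}.
\]
So $m>0$.

Consider the signed measures $\nu_h:=h^{\epsilon-1}\sum_nD_n\delta_{nh}$, and fix
$\beta>\gamma$. On $(ih-h,ih]$ we have $e^{-\beta ih}=e^{-\beta s}(1+O(h))$, so
\eqref{eq:LT} gives
\[
h\sum_ne^{-\beta nh}W(nh)=\frac h{1-e^{-\beta h}}\sum_ie^{-\beta ih}u_i
=\frac1{\psi(\beta)-q}+O(h).
\]
Subtract \eqref{eq:gf} and use Lemma~\ref{lem:psi} to obtain
\[
\int e^{-\beta x}\nu_h(dx)\longrightarrow
\frac m2\Big(\frac{\beta}{\psi(\beta)-q}\Big)^2=\int e^{-\beta x}\nu(dx),
\qquad\nu:=\frac m2\,dW*dW.
\]
By Corollary~\ref{cor:norms}, $\int e^{-\gamma x}|\nu_h|(dx)\leq C$. The functions
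$e^{-(\beta-\gamma)x}$, $\beta>\gamma$, span a dense subspace of $C_0[0,\infty)$ by
the Stone--Weierstrass theorem. Consequently
\begin{equation}\label{eq:vague}
\int f\,d\nu_h\longrightarrow\int f\,d\nu\qquad\text{for all }f\in C_c[0,\infty).
\end{equation}

Fix a nonzero continuous $f\geq0$ with compact support in $(a,b)$, and let
$f_1(x):=\int_x^\infty f$. Since $W$ is strictly increasing, $\nu$ charges every
open subinterval of $(0,\infty)$. Hence $\int f\,d\nu>0$ and $\int f_1\,d\nu>0$. On
the other hand, with constants that now depend on $f$,
\[
\int f\,d\nu_h\leq Ch^{\epsilon-2}\Delta_W^{[a,b]}(h),
\]
and Fubini's theorem and \eqref{eq:Z} give
\[
q\int f_1\,d\nu_h=q\int f(x)\,\nu_h[0,x]\,dx
\leq Ch^{\epsilon-2}\big(\Delta_Z^{[a,b]}(h)+h\big).
\]
Both claims follow from \eqref{eq:vague}, because $h^{\epsilon-1}\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent (1) When $\sigma^2=0$, the condition $\inf K>0$ cannot be dropped in
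general. In Proposition~\ref{prop:row3}(ii) take $\sigma^2=q=0$ and
$\mu=1/(\epsilon-1)$, so that $\psi(\beta)$ is a multiple of $\beta^\epsilon$. Then
$\nu$ has a density proportional to $x^{2\epsilon-3}$, which is unbounded at $0$ if
$\epsilon<3/2$. For such $\epsilon$, \eqref{eq:vague} rules out
$\Delta_W^{(0,1]}(h)=O(h^{2-\epsilon})$.

\medskip
\noindent (2) Besides its main theorem, \cite{MVJ} contains bounds with explicit
dependence on $x$, lower bounds at a fixed point $x$ along nested grids, and a rate
for $W'$ when $\sigma^2>0$. We have not set out to reprove these complements.

\end{document}
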